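\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pmc}{\mathbb{P}_{m,c}(n)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ov}{\overline}
\newcommand{\imp}{\rightsquigarrow}

\title{The scaling window of random $(1,2)$-QSAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random formulas $\forall X\exists Y\varphi(X,Y)$ with $m$ universal variables, $n$ existential variables and about $cn$ clauses, each made of one universal and two existential literals. Creignou, Daud\'e, Egly and Rossignol located the threshold for $m=\lfloor\alpha\ln n\rfloor$, and asked for the scaling window and for the typical contradictions inside it. We determine the location, the width and the limit law of the window for every growth rate of $m$. For $1\ll m\ll n^{2/3}$ the formula is true with probability $e^{-\Lambda}+o(1)$, where $\Lambda$ is an explicit integral, and we describe its minimal false subformulas. For the other values of $m$ the limit is governed by critical random 2-SAT. To treat them we prove that the satisfiability probability of random 2-SAT converges inside its critical window, and we characterize the limit by an integral equation.
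\end{abstract}

\section{Introduction}

Random instances are a standard way of studying the typical behaviour of satisfiability problems. Once a threshold has been located, one wants to know how wide the transition is, what shape it has, and which subformulas cause it. For 2-SAT, the threshold was found by Chv\'atal and Reed \cite{CR} and by Goerdt \cite{Go}, and the width $n^{-1/3}$ by Bollob\'as, Borgs, Chayes, Kim and Wilson \cite{BBCKW}. Here we answer these questions for a quantified extension of 2-SAT.

A $(1,2)$-QCNF-formula has the form $\forall X\exists Y\varphi(X,Y)$, where $|X|=m$, $|Y|=n$, and every clause of $\varphi$ consists of one literal over $X$ and two literals over distinct variables of $Y$. Let $F$ be the random formula that contains each of the $4mn(n-1)$ possible clauses independently with probability $p=c/(4mn)$. We write $\pmc$ for the probability that $F$ is true. Our results on $\pmc$ also hold for a uniform formula with $\lfloor cn\rfloor$ clauses (Section \ref{sec:cor}).

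Creignou, Daud\'e, Egly and Rossignol \cite{CDER,CDER15} proved that for $m=\lfloor\alpha\ln n\rfloor$ there is a sharp threshold $c^*(\alpha)$. It equals $2$ when $\alpha\ln2\le1$. Otherwise it is the root of $\alpha H(c)=1$, where
\[
H(c)=\ln c+\Bigl(\frac2c-1\Bigr)\ln(2-c),\qquad H'(c)=-\frac{2}{c^2}\ln(2-c).
\]
They also note that the threshold is $1$ when $m\gg\ln n$. The scaling window and the typical contradictions inside it are left as an open problem in \cite{CDER}, and we know of no later work on it.

A solution for all $m$ requires more than has been known about 2-SAT. With $n(1+\mu n^{-1/3})$ clauses, the probability of satisfiability is $1-\Theta(|\mu|^{-3})$ as $\mu\to-\infty$ and $\exp(-\Theta(\mu^3))$ as $\mu\to+\infty$ \cite{BBCKW}. Kim \cite{Kim} found the constant $1/16$ in the first estimate, and Dovgal \cite{Do} described the contradictory components as $\mu\to-\infty$. For fixed $\mu$, Dovgal, de Panafieu and Ravelomanana \cite{DPR} predicted a limit curve numerically and asked for its determination. (The preprint \cite{LZ} asserts a formula for the ratio of the probabilities at $\mu$ and at $0$; we do not use it.) We prove in Theorem \ref{thm:2sat} that the limit $\Phi(\mu)$ exists, and that it is the unique solution of an explicit equation of Volterra type.

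Put
\begin{equation}\label{eq:Lambda}
f(t)=e^{-t}\bigl(2e^{ct/(2m)}-1\bigr)^m,\qquad
\Lambda(c)=\frac1{32n}\int_0^\infty t^2f(t)\,dt .
\end{equation}
The function $\Lambda$ increases continuously from $1/(16n)$ to $\infty$ on $[0,2)$, and is infinite for $c\ge2$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $m=m(n)$ and $n\to\infty$, and let $\mu\in\mathbb R$ be fixed.
\begin{enumerate}
\item[(i)] If $m$ is fixed and $c=2(1+\mu n^{-1/3})$, then $\pmc\to\Phi(\mu)^{2^m}$.
\item[(ii)] If $m\to\infty$ and $m=o(n^{2/3})$, then, uniformly in $c$,
\[\pmc=e^{-\Lambda(c)}+o(1).\]
\item[(iii)] If $m/n^{2/3}\to\theta\in(0,\infty]$ and $c=1+\mu n^{-1/3}$, then $\pmc\to\Phi_\theta(\mu)$.
\end{enumerate}
The functions $\Phi$ and $\Phi_\theta$ are given by \eqref{eq:volterra} and \eqref{eq:Phitheta}. They are continuous and nonincreasing, take values in $(0,1)$, and have limits $1$ at $-\infty$ and $0$ at $+\infty$. Moreover $\Phi_\infty=\Phi$, and $\Phi_\theta>\Phi$ for finite $\theta$.
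\end{theorem}

Every sequence $m(n)$ has a subsequence of one of these three kinds. Case (ii) contains three limit laws, which are separated by the parameter $\zeta_n=2^m(m\ln m)^3/n$. Let $c_n$ be the root of $\Lambda(c)=1$, and put $t^*(c)=-\frac{2m}{c}\ln(2-c)$.

\begin{corollary}\label{cor:laws}
Let $m\to\infty$ and $m=o(n^{2/3})$.
\begin{enumerate}
\item[(a)] If $\zeta_n\to0$ and $c=2-2x(2^m/n)^{1/3}$ with $x>0$, then $\pmc\to\exp\bigl(-\frac1{16x^3}\bigr)$.
\item[(b)] If $\zeta_n\to\zeta\in(0,\infty)$ and $c=2-\frac{2x}{m\ln m}$ with $x>0$, then $\pmc\to\exp\bigl(-\zeta\,\frac{x^2+2x+2}{32x^3}\,e^{-x}\bigr)$.
\item[(c)] If $\zeta_n\to\infty$ and $c=c_n(1+x/t^*(c_n))$ with $x\in\mathbb R$, then $\pmc\to\exp(-e^x)$.
\end{enumerate}
If moreover $m\gg\ln n$, then $c_n-1\sim\sqrt{\ln(n/m^{3/2})/m}$ and $t^*(c_n)\sim2\sqrt{m\ln(n/m^{3/2})}$.
\end{corollary}

At the scale studied in \cite{CDER}, this gives the following sharpening of the threshold theorem.

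\begin{corollary}\label{cor:alpha}
Let $m=\lfloor\alpha\ln n\rfloor$.
\begin{itemize}
\item If $\alpha\ln2<1$, the window has width of order $n^{-(1-\alpha\ln2)/3}$ and is described by Corollary \ref{cor:laws}(a).
\item If $\alpha\ln2=1$, it has width of order $1/(\ln n\ln\ln n)$, and $\pmc\to\exp(-e^x/2)$ for
\[c=2-\frac2m\Bigl(3+\frac{2\ln\ln m+\ln(2^m/n)-x}{\ln m}\Bigr).\]
\item If $\alpha\ln2>1$, it has width of order $1/\ln n$. With $c^*=c^*(\alpha)$, we have $\pmc\to\exp(-\chi(c^*)e^x)$ for
\[c=c^*+\frac{x-\frac52\ln m+(\ln n-m/\alpha)}{mH'(c^*)},\qquad\text{where }\ \chi(c)=\frac{\sqrt\pi\,\ln^2(2-c)}{4c^2\sqrt{2-c}}.\]
\end{itemize}
\end{corollary}

We also identify the contradictions. A \emph{dumbbell} consists of three disjoint chains of implications $\ov a\imp a$, $a\imp\ov{a'}$ and $\ov{a'}\imp a'$ between existential literals (Definition \ref{def:dumbbell}). It is \emph{pure} if no two of its universal literals are opposite.

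\begin{theorem}\label{thm:structure}
Let $m\to\infty$, $m=o(n^{2/3})$ and $\Lambda(c)\to\lambda\in(0,\infty)$. Up to $o(1)$ in total variation, the minimal false subformulas of $F$ are a Poisson$(\lambda)$ number of independent copies of a random pure dumbbell. If $\ell$ is the number of clauses of this dumbbell, the lengths of its three chains divided by $\ell$ are asymptotically uniform on the simplex. Moreover:
\begin{itemize}
\item if $\zeta_n\to0$, then $(1-c/2)\ell$ converges in law to Gamma$(3)$;
\item if $\zeta_n\to\infty$, then in probability $\ell\sim t^*(c)$, and the dumbbell involves $(1+o(1))\,2m(c-1)/c$ universal variables.
\end{itemize}
\end{theorem}

In particular the snakes used in \cite{CDER} do not yet occur inside the window.

Section \ref{sec:structure} describes and counts the subformulas that can make a formula false. Section \ref{sec:2sat} treats the window of 2-SAT. The results above are proved in Section \ref{sec:main}, using estimates on $f$ whose proof is postponed to Section \ref{sec:technical}. Throughout the paper, $R=n^{1/3}$.

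\section{Structure of false $(1,2)$-QCNF-formulas}\label{sec:structure}

\subsection{Cores and dumbbells}

We identify a formula with its set of clauses. The universal literal of a clause is its \emph{label}, and the words variable and literal refer to $Y$ unless we say otherwise. Literals are \emph{strictly distinct} if their variables are distinct. Erasing the labels in a set $A$ of clauses gives a 2-CNF formula $A_Y$. Following \cite{CDER}, a set of clauses or a sequence of labels is \emph{pure} if no two of its labels are opposite. A set is pure exactly when some assignment of $X$ falsifies all its labels. Hence a formula is false if and only if it has a pure subset $A$ with $A_Y$ unsatisfiable.

The implication digraph of a 2-CNF formula has the arcs $\ov a\to a'$ and $\ov{a'}\to a$ for each clause $a\vee a'$. We write $\imp$ for reachability in it. A variable $y$ is \emph{contradictory} if $y\imp\ov y\imp y$. A 2-CNF formula is satisfiable if and only if it has no such variable \cite{APT}. We call a nonempty 2-CNF formula contradictory if all its variables are, and we call $A$ contradictory if $A_Y$ is.

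We also view $A$ as a multigraph on the variables occurring in it, with one edge per clause. Its \emph{branch variables} are those of degree at least $3$.

\begin{definition}
A \emph{core} is a nonempty set of clauses in which every variable occurs with both signs and every connected component has a branch variable. Its \emph{excess} is its number of clauses minus its number of variables.
\end{definition}

A core splits uniquely into \emph{chains}, whose existential parts have the form
\[(a\vee w_1),\ (\ov{w_1}\vee w_2),\ \dots,\ (\ov{w_{j-1}}\vee a').\]
Here $a$ and $a'$ are literals of branch variables, the variables of the $w_i$ have degree $2$, and $j\ge1$ is the length of the chain. Replacing each chain by $a\vee a'$ gives the \emph{kernel}, in which a clause may be repeated and may use one variable twice. This reduction is classical for random graphs \cite{JKLP} and was applied to 2-SAT in \cite{Do}.

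The excess is $k=\frac12\sum_y(\deg y-2)$. If there are $b$ branch variables, then $1\le b\le2k$ and there are $r=b+k$ chains. We call $(b,k)$ the \emph{type} of the core, and we say that it is \emph{cubic} if $b=2k$. The letter $r$ always stands for $b+k$. We shall use four simple facts.
\begin{itemize}
\item A connected set in which each variable occurs exactly once with each sign is a cycle of implications $w_1\to\dots\to w_s\to w_1$. Its existential part is therefore satisfiable. Consequently every contradictory set is a core.
\item A subset of a core in which every variable occurs with both signs is a union of chains.
\item The existential part of a union of chains is satisfiable if and only if the corresponding set of kernel clauses is.
\item A core is contradictory if and only if its kernel is. Indeed, paths between branch literals run along whole chains. Conversely, if the kernel is contradictory, then $w_i\imp a'\imp\ov{a'}\imp\ov{w_i}\imp a\imp\ov a\imp w_i$.
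\end{itemize}

\begin{definition}\label{def:dumbbell}
A \emph{dumbbell} is a core with kernel $(a\vee a),(\ov a\vee\ov{a'}),(a'\vee a')$, where $a$ and $a'$ are strictly distinct. A \emph{bicycle} of length $s+1$ \cite{CR,CDER} is a set of $s+1$ clauses with existential parts $(u\vee w_1),(\ov{w_1}\vee w_2),\dots,(\ov{w_s}\vee u')$, where the $w_i$ are strictly distinct and $u,u'$ are among the $w_i$ and $\ov{w_i}$.
\end{definition}

\begin{proposition}\label{prop:minimal}
A minimal false formula with $\ell$ clauses is a pure connected core, and it contains a pure bicycle of length greater than $\ell/2$. The minimal false formulas of type $(2,1)$ are exactly the pure dumbbells.
\end{proposition}

\begin{proof}
Let $A$ be minimal false. Then $A$ is pure and $A_Y$ is minimally unsatisfiable. So $A$ is connected, every variable occurs with both signs, and $A$ is not a cycle. Thus it is a core.

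Take a contradictory variable $y$. Follow a shortest path $y=u_0\to u_1\to\cdots$ to $\ov y$, and stop at the first $u_j$ that is the negation of an earlier literal. The literals $u_0,\dots,u_{j-1}$ are strictly distinct, and the $j$ clauses used force $y$ to be false. In the same way some $j'$ clauses force $y$ to be true. By minimality $j+j'\ge\ell$. Hence a longest path $w_1\to\dots\to w_s$ of strictly distinct literals has $s\ge\ell/2$.

Choose clauses $C$ containing $w_1$ and $C'$ containing $\ov{w_s}$. Neither is a clause of the path, and by maximality both use only variables of the path. If $C\ne C'$ we have a bicycle. If $C=C'$ we have a cycle of implications, and some further clause $C''$ of $A$ meets this cycle. After rotating the cycle, and taking its contrapositive if necessary, we may assume that $C''$ contains $\ov{w_s}$. By maximality again, the cycle together with $C''$ is a bicycle.

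A kernel of type $(2,1)$ consists either of three clauses joining the two variables, or of two loops and a bridge. In the first case it is satisfiable. In the second it is unsatisfiable exactly for the signs of Definition \ref{def:dumbbell}, and then all its proper subsets are satisfiable.
\end{proof}

\subsection{The contradictory part}

Let $\cC(F)$ be the set of clauses of $F$ whose two variables are contradictory in $F_Y$. For $V\subset Y$, take the clauses of $F$ that have a variable outside $V$, and erase their labels and their literals over $V$. We denote the resulting formula by $F/V$. It consists of 2-clauses and unit clauses. The next statement rests on the argument of \cite{APT}; a decomposition along contradictory components also underlies \cite{DPR}.

\begin{proposition}\label{prop:decomp}
The set $\cC(F)$ is empty if $F_Y$ is satisfiable, and contradictory otherwise. The formula $F$ is false if and only if $\cC(F)$ is false.

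If $A$ is contradictory with variable set $V$, then $\cC(F)=A$ if and only if the clauses of $F$ with both variables in $V$ are exactly those of $A$, and $F/V$ is satisfiable.
\end{proposition}

\begin{proof}
Let $V_0$ be the set of contradictory variables of $F_Y$. By contraposition, a strong component containing both $y$ and $\ov y$ is closed under negation. This gives the first assertion, and shows that $\cC(F)$ has variable set $V_0$.

Number the strong components in a topological order. Let $\delta(a)$ be the number of the component of $a$ minus that of the component of $\ov a$. Then $\delta(a)=0$ exactly for the literals over $V_0$, and $\delta(a)+\delta(a')\ge0$ for each clause $a\vee a'$. So making the literals with $\delta>0$ true satisfies $F/V_0$. This proves the second assertion and the ``only if'' part of the third.

Conversely, fix an assignment satisfying $F/V$. An arc leaving a true literal outside $V$ leads to a true literal outside $V$. Hence $V_0\subset V$, while $A\subset F$ gives $V\subset V_0$.
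\end{proof}

\subsection{Enumerative results}

Let $\cK_{b,k}$ be the set of sequences of $2r$ literals over $b$ auxiliary variables in which each variable occurs at least three times and with both signs. We read such a sequence as a kernel whose $r$ clauses are ordered and oriented. A \emph{description} consists of
\begin{itemize}
\item a sequence $\kappa\in\cK_{b,k}$ and positive chain lengths $\bl=(\ell_1,\dots,\ell_r)$, with sum $\ell$;
\item a sequence of $v=\ell-k$ strictly distinct literals, of which the first $b$ replace the auxiliary variables and the others fill the chains;
\item a sequence of $\ell$ labels.
\end{itemize}
A \emph{statistic} is a function $g\ge0$ of $\kappa$, $\bl$ and the labels that takes the same value $g(A)$ on all descriptions of a core $A$. We write $\bar g(\kappa,\bl)$ for its mean when the labels are independent and uniform. Put $\omega_{b,k}=1/(4^r\,b!\,r!)$ and $(n)_v=n(n-1)\cdots(n-v+1)$.

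\begin{proposition}\label{prop:count}
For every statistic $g$,
\begin{equation}\label{eq:count}
\sum_{A\text{ core}}g(A)\,p^{|A|}\le\sum_{b,k}\frac{\omega_{b,k}}{n^k}\sum_{\kappa\in\cK_{b,k}}\sum_{\bl}c^\ell\,\bar g(\kappa,\bl).
\end{equation}
Equality holds after each term on the right is multiplied by a factor in $[0,1]$, which is $(n)_v/n^v$ when all $\ell_i\ge2$. Moreover
\begin{equation}\label{eq:kernels}
\omega_{b,k}\,|\cK_{b,k}|\le\frac{8^b\,r!}{b!},
\end{equation}
and for each fixed $D\ge1$,
\begin{equation}\label{eq:sum}
\sum_{b,k}\frac{8^b}{b!}D^rR^{r-3k}=O(1),\qquad\sum_{b<2k}\frac{8^b}{b!}D^rR^{r-3k}=O(1/R).
\end{equation}
\end{proposition}

\begin{proof}
A core has exactly $2^bb!\,2^rr!$ descriptions, since we must order and sign its branch variables, and order and orient its chains. Given $\kappa$ and $\bl$, there are $2^v(n)_v(2m)^\ell$ descriptions. If all $\ell_i\ge2$, each of them gives $\ell$ distinct admissible clauses, and so describes a core. Since $(2n)^v(2m)^\ell p^\ell=(2n)^{-k}c^\ell$, the first two assertions follow.

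Next, $|\cK_{b,k}|\le(2b)^{2r}$ and $b^r\le e^br!$, which gives \eqref{eq:kernels}. Finally, put $j=2k-b=3k-r$. The general term in \eqref{eq:sum} is then $(8D^{3/2})^b(\sqrt D/R)^j/b!$, and we sum over $b\ge1$ and over $j\ge0$ or $j\ge1$.
\end{proof}

We now count pure sequences. Let $W_\ell$ be $c^\ell$ times the probability that $\ell$ independent uniform labels are pure. In a pure sequence, a universal variable is either absent or always has the same sign. Therefore $\sum_{\ell\ge0} W_\ell t^\ell/\ell!=(2e^{ct/(2m)}-1)^m$, and integration gives
\begin{equation}\label{eq:moments}
\sum_{\ell\ge0}(\ell+1)\cdots(\ell+j)\,W_\ell=\int_0^\infty t^jf(t)\,dt,\qquad
\Lambda(c)=\frac1{16n}\sum_{\ell\ge0}\binom{\ell+2}2W_\ell .
\end{equation}

To handle overlaps, take three independent uniform sequences of labels, of lengths $i_0,i_1,i_2$. Let $W(i_0,i_1,i_2)$ be $c^{i_0+i_1+i_2}$ times the probability that the first and second together are pure, and that the first and third together are pure.

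\begin{proposition}\label{prop:overlap}
Let $h(s,t)=\exp\bigl(-\frac m2(1-e^{-cs/(2m)})(1-e^{-ct/(2m)})\bigr)$. For $t_0,t_1,t_2\ge0$,
\[
\sum_{i_0,i_1,i_2}W(i_0,i_1,i_2)\prod_{j=0}^2\frac{e^{-t_j}t_j^{i_j}}{i_j!}\le f(t_0+t_1)\,f(t_2)\,h(t_0,t_2).
\]
\end{proposition}

\begin{proof}
Put $z_j=e^{ct_j/(2m)}$. For each universal variable, we distinguish whether or not it occurs in the first sequence. The left side is then $e^{-t_0-t_1-t_2}$ times the $m$th power of
\begin{align*}
2(z_0-1)z_1z_2+(2z_1-1)(2z_2-1)&=(2z_0z_1-1)(2z_2-1)-2(z_0-1)z_1(z_2-1)\\
&\le(2z_0z_1-1)(2z_2-1)\Bigl(1-\tfrac12(1-z_0^{-1})(1-z_2^{-1})\Bigr).
\end{align*}
We conclude with $1-x\le e^{-x}$.
\end{proof}

\section{The window for 2-SAT}\label{sec:2sat}

Let $G(n,q)$ contain each of the $2n(n-1)$ possible 2-clauses independently with probability $q$. Let $S(n,q)$ be the probability that it is satisfiable, with $S(n,q)=1$ for $n\le0$. We call a sequence of pairs $(n,q)$ \emph{$\mu$-critical} if $n\to\infty$ and $2nq=1+(\mu+o(1))/R$.

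Up to repeated clauses, $F_Y$ is $G(n,q)$ with $q=1-(1-p)^{2m}$, so that $2nq=c+O(1/n)$ for bounded $c$. In this section $q$ has this value and $m=m(n)$ is arbitrary.

The \emph{spine} of a 2-CNF formula is the set of literals $a$ with $a\imp\ov a$. We need two results of \cite[Sections 1 and 2]{BBCKW} on $\mu$-critical sequences.
\begin{enumerate}
\item[(B1)] We have $\liminf S(n,q)>0$, and $\liminf S(n,q)\ge1-O(|\mu|^{-3})$ as $\mu\to-\infty$.
\item[(B2)] The spine of $G(n,q)$ has more than $MR^2$ elements with probability at most $C_\mu/M+o(1)$. Here $C_\mu<\infty$ is nondecreasing in $\mu$.
\end{enumerate}
The second is Markov's inequality applied to their bound $O(n^{2/3})$ on the mean size of the spine. They state these results for a fixed number of clauses. Both transfer to $G(n,q)$, because satisfiability and the spine are monotone and the number of clauses has fluctuations $O(\sqrt n)$.

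Our plan is to express the limit law of $\cC(F)$ through the satisfiability probability of smaller formulas. The fact that this law has total mass one then determines $\Phi$.

\subsection{The law of the contradictory part}

\begin{proposition}\label{prop:tight}
Along a $\mu$-critical sequence, $\limsup\Pr(|\cC(F)|>TR)\le(C_\mu+1)T^{-1/3}$ for all $T>0$.
\end{proposition}

\begin{proof}
Let $C\in\cC(F)$ have existential part $a\vee a'$. A shortest path from $a$ to $\ov a$ uses neither $\ov a\to a'$ nor $\ov{a'}\to a$. Hence $a$, and likewise $a'$, belongs to the spine of $(F\setminus\{C\})_Y$.

Let $E_C$ be the event that this spine contains $a$ and $a'$ and has at most $MR^2$ elements. It is independent of the event $C\in F$. Therefore
\[
\sum_C\Pr(C\in F,\ E_C)=\frac p{1-p}\sum_C\Pr(C\notin F,\ E_C)\le\frac p{1-p}\,m(MR^2)^2\le M^2R
\]
for large $n$. If the spine of $F_Y$ has at most $MR^2$ elements, then $E_C$ holds for every $C\in\cC(F)$. By (B2) and Markov's inequality, the limit superior is at most $C_\mu/M+M^2/T$. Take $M=T^{1/3}$.
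\end{proof}

Put $N=1/(2q)$ and $\phi_q(x)=S(\lfloor N+xN^{2/3}\rfloor,q)$. This function of $x$ is nonincreasing, and $(n,q)$ is $\mu$-critical exactly when $q\to0$ and $n=N+(\mu+o(1))N^{2/3}$.

Let $B$ be a standard Brownian motion. For $u>0$ and a nonincreasing $\phi:\mathbb R\to[0,1]$, define
\[
Z_t=2u+\mu t-\frac{t^2}2+B_t,\qquad\tau=\inf\{t:Z_t=0\},\qquad
\psi_\phi(\mu,u)=\EE\Bigl[e^{-\frac12\int_0^\tau Z_t\,dt}\,\phi(\mu-\tau)\Bigr].
\]
Almost surely $\tau$ is finite and $Z$ takes negative values immediately after $\tau$. Since $\tau$ has no atoms, $\mu-\tau$ is almost surely a continuity point of $\phi$. By dominated convergence, $\psi_\phi$ is continuous in $\mu$.

The next proof uses the link between implications and the exploration of a random graph, as in \cite{BBCKW}, together with the Brownian limit of that exploration due to Aldous \cite{Al} and Martin-L\"of \cite{ML}.

\begin{proposition}\label{prop:unit}
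Consider a $\mu$-critical sequence along which $\phi_q\to\phi$ pointwise. If $|V|=v$ and $v/R\to u>0$, then $\Pr(F/V\text{ is satisfiable})\to\psi_\phi(\mu,u)$.
\end{proposition}

\begin{proof}
The formula $F/V$ consists of $G(n-v,q)$ and of unit clauses, each present independently with probability $1-(1-q)^{2v}$. We run unit propagation. Each variable is \emph{untouched}, \emph{active} or \emph{set}, and an active variable carries a literal that is forced to be true. Initially the active variables are those having a unit clause.

At each step we choose an active literal $a$ and set it to true. We reveal all clauses $\ov a\vee a'$ in which the variable of $a'$ is not set. An untouched variable occurring in such a clause becomes active, with literal $a'$. If a variable is activated with both signs at once, we record an \emph{accident} and choose a sign arbitrarily. If $\ov{a'}$ was already active, we record a \emph{conflict} and go on. We stop at the first time $J$ at which no variable is active.

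Suppose that there is no accident. A conflict makes $F/V$ unsatisfiable. Without a conflict, the forced values satisfy all clauses meeting a set variable, and what remains is an unexamined copy of $G(n-v-J,q)$.

Let $Q_j$ be the number of active variables after $j$ steps. Then $Q_0/R\to2u$ in probability, and conditionally on the past,
\[Q_{j+1}=Q_j-1+\mathrm{Bin}(n-v-j-Q_j,\ 2q-q^2).\]
At step $j+1$ exactly $Q_j-1$ clauses can produce a conflict. They have not been revealed before and do not influence the walk. So, up to the probability of an accident, the required probability is
\begin{equation}\label{eq:discrete}
\EE\Bigl[(1-q)^{\sum_{j<J}(Q_j-1)}\,S(n-v-J,q)\Bigr].
\end{equation}

Continue the walk after time $J$ by the same recursion. While $j=O(R^2)$ and $|Q_j|\le R^{3/2}$, its increments have conditional mean $(\mu-j/R^2+o(1))/R$, conditional variance $1+o(1)$ and bounded absolute third moments. Apply the martingale functional central limit theorem to the walk stopped when $|Q_j|>R^{3/2}$. It shows that this stop is unlikely and that $Q_{\lfloor tR^2\rfloor}/R$ converges in law to $Z_t$, uniformly on compact intervals.

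As $Z$ crosses zero at time $\tau$, the pair $(J/R^2,\ n^{-1}\sum_{j<J}(Q_j-1))$ converges in law to $(\tau,\int_0^\tau Z_t\,dt)$. By monotonicity, $\phi_q(x_q)\to\phi(x)$ whenever $x_q\to x$ and $\phi$ is continuous at $x$. Hence \eqref{eq:discrete} tends to $\psi_\phi(\mu,u)$.

Finally, an accident has probability at most $n(2vq)^2=O(1/R)$ at the start and at most $nq^2=O(1/n)$ at each step. Since $J/R^2$ is tight, accidents have probability $o(1)$.
\end{proof}

Let $\cK_k^*$ be the set of contradictory kernels in $\cK_{2k,k}$. For $\bu\in(0,\infty)^{3k}$, write $|\bu|=\sum_i u_i$.

\begin{proposition}\label{prop:law}
Consider a $\mu$-critical sequence along which $\phi_q\to\phi$ pointwise. Let $g\le1$ be a statistic such that $\bar g(\kappa,\bl)\to\pi(\kappa,\bu)$ whenever $\kappa\in\cK_k^*$ is fixed and $\bl/R\to\bu\in(0,\infty)^{3k}$. Put $g(\emptyset)=0$. Then
\begin{equation}\label{eq:law}
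\EE\,g(\cC(F))\to\sum_{k\ge1}\omega_{2k,k}\sum_{\kappa\in\cK_k^*}\int_{(0,\infty)^{3k}}\pi(\kappa,\bu)\,e^{\mu|\bu|}\,\psi_\phi(\mu,|\bu|)\,d\bu .
\end{equation}
For fixed $\phi$ and $\pi$, the right side is a continuous function of $\mu$.
\end{proposition}

\begin{proof}
Let $A$ be a contradictory core whose variable set $V$ has size $v$. By Proposition \ref{prop:decomp},
\[\Pr(\cC(F)=A)=p^{|A|}(1-p)^{4mv(v-1)-|A|}\,\Pr(F/V\text{ is satisfiable}).\]
We multiply by $g(A)$ and sum over $|A|=\ell\le TR$, using Proposition \ref{prop:count}. In this range, the power of $1-p$ and the factor $(n)_v/n^v$ tend to $1$ uniformly, and $c^\ell=e^{\mu\ell/R+o(1)}$.

There are at most $(TR)^r/r!$ length vectors. By \eqref{eq:kernels}, type $(b,k)$ therefore contributes $O(8^bT^rR^{r-3k}/b!)$, uniformly in $b$ and $k$. By \eqref{eq:sum}, the non-cubic types contribute $o(1)$ in total, and the cubic ones are dominated by a convergent series.

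For a fixed $\kappa\in\cK_k^*$, we have $n^{-k}=R^{-r}$. The sum over $\bl$ is thus the integral of a bounded step function of $\bu=\bl/R$, which converges almost everywhere by Proposition \ref{prop:unit}. This proves \eqref{eq:law} with the restrictions $|\cC(F)|\le TR$ on the left and $|\bu|\le T$ on the right. Proposition \ref{prop:tight} allows us to let $T\to\infty$.

For continuity, keep the same sequence $q$. For any real $\mu$, apply the above with $n=\lfloor N+\mu N^{2/3}\rfloor$, $m=1$ and $g=1$, choosing $p$ so that $q=1-(1-p)^2$. This shows that the region $|\bu|>T$ contributes at most $(C_\mu+1)T^{-1/3}$ to the right side of \eqref{eq:law}. That side is therefore a locally uniform limit of continuous functions of $\mu$.
\end{proof}

\subsection{The limit curve}

Define
\[\rho(u)=\sum_{k\ge1}\frac{|\cK_k^*|}{4^{3k}(2k)!\,(3k)!}\,\frac{u^{3k-1}}{(3k-1)!}=\frac{u^2}{32}+\cdots .\]
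This series converges everywhere by \eqref{eq:kernels}.

\begin{theorem}\label{thm:2sat}
There is a unique nonincreasing function $\Phi:\mathbb R\to[0,1]$ such that
\begin{equation}\label{eq:volterra}
\Phi(\mu)+\int_0^\infty\rho(u)\,e^{\mu u}\,\psi_\Phi(\mu,u)\,du=1\qquad\text{for all }\mu\in\mathbb R.
\end{equation}
It is continuous, takes values in $(0,1)$, and tends to $1$ at $-\infty$. We have $\phi_q\to\Phi$ pointwise as $q\to0$, and $S(n,q)\to\Phi(\mu)$ along every $\mu$-critical sequence.
\end{theorem}

\begin{proof}
By Helly's theorem, every sequence $q\to0$ has a subsequence along which $\phi_q$ converges pointwise to a nonincreasing function $\phi$. Apply Proposition \ref{prop:law} with $n=\lfloor N+\mu N^{2/3}\rfloor$, $m=1$ and $g=1$. Since $\Pr(\cC(F)\ne\emptyset)=1-\phi_q(\mu)$, we find that $\phi$ solves \eqref{eq:volterra} and is continuous. By (B1), $\phi>0$ and $\phi(-\infty)=1$. The equation then gives $\phi<1$.

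We turn to uniqueness. Consider the measure on $(0,\infty)^2$ given by
\[K_\mu(du,dt)=\rho(u)e^{\mu u}\,\EE\bigl[e^{-\frac12\int_0^\tau Z_s\,ds};\ \tau\in dt\bigr]\,du .\]
The equation reads $\phi(\mu)+\int\phi(\mu-t)\,K_\mu(du,dt)=1$. So the difference $d$ between $\phi$ and another solution satisfies
\begin{equation}\label{eq:diff}
|d(\mu)|\le\int|d(\mu-t)|\,K_\mu(du,dt).
\end{equation}
As $\phi(\mu-t)\ge\phi(\mu)$, the mass of $K_\mu$ is at most $(1-\phi(\mu))/\phi(\mu)$. Choose $\nu$ with $\phi(\nu)\ge2/3$. The mass is then at most $1/2$ for all $\mu\le\nu$, and \eqref{eq:diff} forces $d=0$ on $(-\infty,\nu]$.

Now let $\mu=\nu+\delta$ with $0\le\delta\le M$. For the parameter $\nu$ we have $B_\tau=-2u-\nu\tau+\tau^2/2$. Adding the drift $\delta$ multiplies the law of the path stopped at $\tau$ by $\exp(\delta B_\tau-\delta^2\tau/2)$, by Girsanov's formula. Hence, on $\{t\le1\}$,
\[\frac{dK_\mu}{dK_\nu}(u,t)=\exp\bigl(-\delta u-\delta\nu t+\delta t^2/2-\delta^2t/2\bigr)\le e^{M(|\nu|+1)} .\]
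Since $K_\nu$ is finite, there is an $\varepsilon>0$ such that $K_\mu(\{t\le\varepsilon\})\le1/2$ for all $\mu\in[\nu,\nu+M]$. If $d$ vanishes up to some point $x\ge\nu$, then \eqref{eq:diff} shows that it vanishes up to $\min(x+\varepsilon,\nu+M)$. As $M$ is arbitrary, $d=0$.

All subsequential limits thus coincide, and $\phi_q\to\Phi$. The last assertion follows because $\phi_q$ is monotone and $\Phi$ is continuous.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\subsection{General inequalities}

Let $E_1,\dots,E_j$ be increasing events depending on $F$. Write $E_1\circ\dots\circ E_j$ for the event that they are witnessed by pairwise disjoint sets of clauses. The inequalities of van den Berg and Kesten \cite{BK} and of Harris \cite{Ha} state that
\begin{equation}\label{eq:BK}
\Pr(E_1\circ\dots\circ E_j)\le\prod_i\Pr(E_i)\le\Pr(E_1\cap\dots\cap E_j).
\end{equation}

Next, consider finitely many events $E_i$. Suppose that each index $i$ has a neighbourhood $\mathcal N_i\ni i$ such that $E_i$ is independent of the family $(E_j)_{j\notin\mathcal N_i}$. By \cite[Theorem 2]{AGG}, the total variation distance between the family of their indicators and a family of independent Poisson variables with the same means is at most
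\begin{equation}\label{eq:AGG}
4\sum_i\sum_{j\in\mathcal N_i}\Pr(E_i)\Pr(E_j)+4\sum_i\sum_{j\in\mathcal N_i\setminus\{i\}}\Pr(E_i\cap E_j).
\end{equation}

Finally we need estimates on $f$. For $c<2$, put $I=\int_0^\infty f$ and let $\xi$ be a random variable with density $f/I$. Then $\Lambda(c)=I\,\EE\xi^2/(32n)$.

\begin{proposition}\label{prop:f}
Let $m\to\infty$, $m=o(n^{2/3})$ and $c=c(n)<2$.
\begin{enumerate}
\item[(a)] Put $\varepsilon=1-c/2$. If $\varepsilon m\ln m\to y\in[0,\infty)$, then $2^{-m}f(s/\varepsilon)$ is at most $e^{-s}$ and tends to $e^{-s}\mathbf 1_{s>y}$ for $s\ne y$. Hence
\[\Lambda(c)\sim\frac{2^m}{32n\varepsilon^3}\,(y^2+2y+2)\,e^{-y}.\]
\item[(b)] If $\beta=m(2-c)/c$ has a limit in $(0,\infty)$, then $\Lambda(c)\sim\frac{2^m}{32n}\,2^\beta\,\Gamma(\beta)\,m^{3-\beta}\ln^2m$.
\item[(c)] If $\limsup c<2$ and $(c-1)\sqrt m\to\infty$, then $\Lambda(c)\sim\chi(c)\,m^{5/2}e^{mH(c)}/n$.
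\item[(d)] If $\Lambda(c)\to\lambda\in(0,\infty)$, then $(c-1)\sqrt m\to\infty$. Moreover there is an $L=L(n)$ with $\sqrt m\ll L\ll R$ and $I=\Theta(n/L^2)$ such that
\[\Pr(\xi>sL)\le e^{1-s}\quad\text{and}\quad\Pr(\xi\le sL)\le es\qquad\text{for all }s>0.\]
\item[(e)] If $\Lambda(c)\to\lambda\in(0,\infty)$ and $\zeta_n\to\infty$, then $\xi/t^*(c)\to1$ in probability, and $\EE e^{x\xi/t^*(c)}=O(1)$ for every fixed $x$.
\end{enumerate}
\end{proposition}

This is proved in Section \ref{sec:technical}.

\subsection{When $m$ is fixed}

Let $c=2(1+\mu/R)$. For an assignment $\sigma$ of $X$, let $F^\sigma$ be the set of clauses whose label is false under $\sigma$. Let $E_\sigma$ be the event that $F^\sigma$ is false. Then $F$ is true if and only if none of the $2^m$ events $E_\sigma$ occurs.

Up to repetitions, $F^\sigma_Y$ is $G(n,q)$ with $q=1-(1-p)^m$, which is $\mu$-critical. Hence $\Pr(E_\sigma)\to1-\Phi(\mu)$. We must show that the $E_\sigma$ are asymptotically independent, although two formulas $F^\sigma$ may share a fraction $1-1/m$ of their clauses. This is a noise sensitivity statement; see \cite{LS,LP} for its analogues in critical random graphs.

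Let $E_\sigma^T$ be the event that $F^\sigma$ has a minimal false subformula with at most $TR$ clauses. Proposition \ref{prop:tight} bounds the size of the contradictory part of $G(n,q)$. It therefore gives
\[\limsup\Pr(E_\sigma\setminus E_\sigma^T)\le(C_\mu+1)T^{-1/3}.\]

Suppose that two such subformulas, for $\sigma\ne\sigma'$, share a clause. Their union is a core with at most $2TR$ clauses. Each of its chains lies in $F^\sigma$ or in $F^{\sigma'}$, and at least one chain lies in both. A uniform label is false under $\sigma$ with probability $1/2$, and false under both assignments with probability at most $(1-1/m)/2$. So the indicator $g$ of these cores satisfies
\[\bar g(\kappa,\bl)\le2^r\,2^{-\ell}\sum_{i=1}^r(1-1/m)^{\ell_i}.\]
For $\ell\le2TR$ the factor $(c/2)^\ell$ is bounded. By Proposition \ref{prop:count}, the mean number of such cores in $F$ is at most a constant times
\[\sum_{b,k}\frac{8^b\,r!}{b!}\,n^{-k}\,2^r\,r\,m\,\frac{(2TR)^{r-1}}{(r-1)!}=O(1/R).\]

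Thus, for any set of assignments, the intersection of the events $E_\sigma^T$ differs from their disjoint occurrence by an event of probability $o(1)$. By \eqref{eq:BK}, the intersection has probability $\prod_\sigma\Pr(E_\sigma^T)+o(1)$. We let $T\to\infty$ and use inclusion--exclusion. This gives $\pmc\to\Phi(\mu)^{2^m}$, which is Theorem \ref{thm:main}(i).

\subsection{When $1\ll m\ll n^{2/3}$}

Assume that $\Lambda(c)\to\lambda\in(0,\infty)$, and take $L$ from Proposition \ref{prop:f}(d). By \eqref{eq:moments}, for each fixed integer $j\ge0$,
\begin{equation}\label{eq:Wj}
\sum_\ell(\ell+1)^jW_\ell\le I\,\EE\xi^j=O(nL^{j-2}).
\end{equation}
Let $\cD$ be the set of all pure dumbbells with at most $R$ clauses.

\begin{proposition}\label{prop:first}
With probability tending to $1$, all minimal false subformulas of $F$ belong to $\cD$. Moreover $\sum_{A\in\cD}p^{|A|}\to\lambda$.
\end{proposition}

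\begin{proof}
The existential part of a bicycle of length $\ell$ can be chosen in at most $(2\ell)^2(2n)^{\ell-1}$ ways. So $F$ contains on average at most $2\ell^2W_\ell/n$ pure bicycles of that length. By \eqref{eq:Wj} with $j=3$,
\begin{equation}\label{eq:tail}
\frac1n\sum_{\ell>R/2}\ell^2W_\ell=O(L/R)=o(1).
\end{equation}
By Proposition \ref{prop:minimal}, this excludes minimal false subformulas with more than $R$ clauses.

By Proposition \ref{prop:count}, the mean number of pure cores of type $(b,k)$ with at most $R$ clauses is at most
\[\frac{8^b}{b!}\,r\,n^{-k}\sum_{\ell\le R}\ell^{r-1}W_\ell .\]
For the types $(1,1)$ and $(1,2)$ this is $O(1/L)$ and $O(1/n)$ respectively. For $r\ge4$ we use $\ell^{r-1}\le R^{r-4}\ell^3$. By \eqref{eq:sum} and \eqref{eq:Wj}, all these types together contribute $O(nL/R^4)=O(L/R)$. Only the type $(2,1)$ remains, and the first assertion follows from Proposition \ref{prop:minimal}.

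The two loops of a dumbbell have length at least $2$. So there are $\binom{\ell-3}2$ triples of chain lengths with sum $\ell\ge5$. Choosing a triple, $\ell-1$ strictly distinct literals and the labels produces each dumbbell $8$ times, since the loops can be exchanged and each can be reversed. Thus
\begin{equation}\label{eq:mean}
\sum_{A\in\cD}p^{|A|}=\frac1{16n}\sum_{5\le\ell\le R}\binom{\ell-3}2\frac{(n)_{\ell-1}}{n^{\ell-1}}\,W_\ell .
\end{equation}
Each term is at most the corresponding term of the series \eqref{eq:moments} for $\Lambda(c)$. By \eqref{eq:Wj} and \eqref{eq:tail}, the two sums differ by $O(1/L+L/R+R^2/n)=o(1)$.
\end{proof}

\begin{proposition}\label{prop:second}
Let $\Delta$ be the sum of $p^{|A\cup A'|}$ over all pairs of distinct $A,A'\in\cD$ that share a clause. Then $\Delta\to0$.
\end{proposition}

\begin{proof}
The union $A\cup A'$ is a connected core strictly containing $A$. Some variable of $A$ has larger degree in the union, so the union has excess $k\ge2$. Its chains fall into three nonempty classes, forming $A\cap A'$, $A\setminus A'$ and $A'\setminus A$. There are at most $3^r$ such partitions. We apply Proposition \ref{prop:count} to the number of partitions that arise from a pair $(A,A')$.

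Put $i=|A|$ and $j=|A'\setminus A|$. Given the partition, $i$ and $j$, there are at most $\binom{i+j-2}{r-2}$ length vectors. Both $A$ and $A'\setminus A$ are pure. So type $(b,k)$ contributes at most
\[\frac{8^b}{b!}\,r^2\,3^r\,n^{-k}\sum_{i,j\le R}(i+j)^{r-2}W_iW_j .\]
For $r\ge7$ we use $(i+j)^{r-2}\le(2R)^{r-7}(i+j)^5$. By \eqref{eq:sum} and \eqref{eq:Wj}, these types contribute $O(n^2L/R^7)=O(L/R)$ in total. Each of the finitely many types with $r\le6$ contributes $O(n^{2-k}L^{r-6})$. This is $o(1)$ unless $k=2$ and $r=6$.

In that last case we use the purity of the whole of $A'$. The contribution is at most a constant times
\[n^{-2}\sum_{i_0,i_1,i_2}(i_0+i_1+i_2)^3\,W(i_0,i_1,i_2).\]
Expand the cube, use $i^j\le\int_0^\infty t^j\,e^{-t}t^i/i!\;dt$, and apply Proposition \ref{prop:overlap}. The last display is then at most
\[
n^{-2}\iiint(t_0+t_1+t_2)^3f(t_0+t_1)f(t_2)h(t_0,t_2)\,dt_0\,dt_1\,dt_2
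=\frac{I^2}{n^2}\,\EE\bigl[(\xi+\xi')^3\,\xi\;h(U\xi,\xi')\bigr].
\]
Here $\xi$, $\xi'$ and $U$ are independent, $\xi'$ is a copy of $\xi$, and $U$ is uniform on $[0,1]$.

Since $c>1$, $m\to\infty$ and $L\gg\sqrt m$, we have $h(\delta L,\delta L)\to0$ for each $\delta>0$. The function $h\le1$ decreases in both arguments, so the bound $\Pr(\xi\le sL)\le es$ gives $h(U\xi,\xi')\to0$ in probability. The upper tail bound on $\xi$ makes $(\xi+\xi')^4/L^4$ uniformly integrable. The contribution is therefore $o(I^2L^4/n^2)=o(1)$.
\end{proof}

Apply \eqref{eq:AGG} to the events $\{A\subset F\}$ for $A\in\cD$, where two dumbbells are neighbours if they share a clause. The bound is at most $4p\sum_{A\in\cD}p^{|A|}+8\Delta=o(1)$. With Propositions \ref{prop:minimal} and \ref{prop:first}, this gives the following statement.

\begin{corollary}\label{cor:poisson}
If $\Lambda(c)\to\lambda\in(0,\infty)$, the set of minimal false subformulas of $F$ is within $o(1)$ in total variation of a Poisson process on $\cD$ with intensity $p^{|A|}$. In particular $\pmc\to e^{-\lambda}$.
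\end{corollary}

For each $\lambda>0$, the equation $\Lambda(c)=\lambda$ has a solution when $n$ is large. Both $\pmc$ and $e^{-\Lambda(c)}$ are nonincreasing in $c$. Comparing them along a fine finite grid of values of $e^{-\lambda}$ gives the uniform statement of Theorem \ref{thm:main}(ii).

\subsection{When $m$ is of order at least $n^{2/3}$}

Let $m/n^{2/3}\to\theta\in(0,\infty]$ and $c=1+\mu/R$. By Proposition \ref{prop:decomp}, $1-\pmc=\EE\,g(\cC(F))$, where $g$ is the indicator that a core is false. A core is false exactly when some pure union of its chains corresponds to an unsatisfiable set of kernel clauses.

Fix $\kappa\in\cK_k^*$, let $\bl/R\to\bu$, and give the clauses independent uniform labels. Two given labels are opposite with probability $1/(2m)$. Apply \eqref{eq:AGG} to these events, where two pairs of positions are neighbours if they intersect. The bound is $O(\ell^3/m^2)=o(1)$. So the numbers of opposite pairs between chains $i\ne j$, and inside chain $i$, converge jointly to independent Poisson variables. Their means are $u_iu_j/(2\theta)$ and $u_i^2/(4\theta)$ respectively.

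Accordingly, consider the random graph on $\{1,\dots,3k\}$ that has each edge $ij$ with probability $1-e^{-u_iu_j/(2\theta)}$ and a loop at $i$ with probability $1-e^{-u_i^2/(4\theta)}$, all independently. Let $\pi_\theta(\kappa,\bu)$ be the probability that some set of vertices spanning no edge and no loop indexes an unsatisfiable set of clauses of $\kappa$. Then $\bar g(\kappa,\bl)\to\pi_\theta(\kappa,\bu)$. By Proposition \ref{prop:law} and Theorem \ref{thm:2sat}, $\pmc$ tends to the continuous function
\begin{equation}\label{eq:Phitheta}
\Phi_\theta(\mu)=1-\sum_{k\ge1}\omega_{2k,k}\sum_{\kappa\in\cK_k^*}\int_{(0,\infty)^{3k}}\pi_\theta(\kappa,\bu)\,e^{\mu|\bu|}\,\psi_\Phi(\mu,|\bu|)\,d\bu .
\end{equation}
It is nonincreasing, as a limit of nonincreasing functions. We have $\pi_\infty=1$, so $\Phi_\infty=\Phi$. For finite $\theta$ we have $0<\pi_\theta<1$, so $\Phi<\Phi_\theta<1$. In particular $\Phi_\theta(-\infty)=1$.

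It remains to prove that $\Phi_\theta(+\infty)=0$ for finite $\theta$, which also gives $\Phi(+\infty)=0$. By a diagonal argument, it suffices to show that $\pmc\to0$ whenever $\mu=\mu(n)\to\infty$ with $\mu\le\ln n$.

Put $j=\lfloor\mu\rfloor$ and $m'=\lfloor m/j\rfloor$. Form $m'$ groups of $j$ universal variables and identify the variables within each group. Delete the clauses that use one of the fewer than $j$ remaining universal variables. If the new formula is false, then so is $F$. The new formula follows our model, with $m'$ universal variables and parameter
\[c'=4m'n\bigl(1-(1-p)^j\bigr)=1+(1+o(1))\mu/R .\]
We have $m'(c'-1)^2\sim\theta\mu$ and $m'^{3/2}/n\sim(\theta/\mu)^{3/2}$. Also $H(c')\sim(c'-1)^2$ and $\chi(c')=\Theta((c'-1)^2)$. By Proposition \ref{prop:f}(c), the value of $\Lambda$ for the new formula is $e^{(\theta+o(1))\mu}\to\infty$. By part (ii), the new formula is false with probability tending to $1$. This completes the proof of Theorem \ref{thm:main}.

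\subsection{The window as a function of $m$}\label{sec:cor}

The substitution $t\mapsto ct/c'$ in the integral defining $\Lambda(c')$ gives
\begin{equation}\label{eq:shift}
\frac{\Lambda(c')}{\Lambda(c)}=\Bigl(\frac c{c'}\Bigr)^3\,\frac{\EE\bigl[\xi^2e^{(1-c/c')\xi}\bigr]}{\EE\xi^2}.
\end{equation}

\begin{proof}[Proof of Corollaries \ref{cor:laws} and \ref{cor:alpha}]
By Theorem \ref{thm:main}(ii), we only have to find the limit of $\Lambda$. Parts (a) and (b) of Corollary \ref{cor:laws} follow from Proposition \ref{prop:f}(a), with $y=0$ and $y=x$ respectively. Part (c) follows from \eqref{eq:shift} and Proposition \ref{prop:f}(e), applied at $c_n$.

If $m\gg\ln n$, Proposition \ref{prop:f}(c) gives $\Lambda(c)\to\infty$ for each fixed $c\in(1,2)$. With Proposition \ref{prop:f}(d), we get $c_n\to1$ and $y:=m(c_n-1)^2\to\infty$. The equation $\Lambda(c_n)=1$ then reads $e^{(1+o(1))y}=n/m^{3/2}$. This gives the stated equivalents.

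In Corollary \ref{cor:alpha}, the first case has $\zeta_n\to0$. In the second, $\beta\to3$ and $m^{3-\beta}\sim e^x\,n/(2^m\ln^2m)$, so Proposition \ref{prop:f}(b) gives $\Lambda\to e^x/2$. In the third, Taylor's formula gives $mH(c)=\ln n-\frac52\ln m+x+o(1)$, so Proposition \ref{prop:f}(c) gives $\Lambda\to\chi(c^*)e^x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Corollary \ref{cor:poisson}, we must study a dumbbell drawn from $\cD$ with probability proportional to $p^{|A|}$. We order its loops at random. Given its size $\ell$, its triple of chain lengths is uniform among the admissible ones, and its labels form a uniform pure sequence. By the comparison following \eqref{eq:mean}, we may assume that $\ell$ has the law $\binom{\ell+2}2W_\ell/(16n\Lambda)$. Then $\ell\to\infty$ in probability, and the assertion about the simplex follows.

The labels can now be generated in two steps. First draw $\tilde\xi$ with density proportional to $t^2f(t)$. Given $\tilde\xi=t$, draw a pure sequence, giving each sequence of length $\ell$ a weight $(ct/(2m))^\ell/\ell!$. Conditionally on $\ell$, the variable $\tilde\xi$ has the Gamma$(\ell+3)$ law. Hence $\tilde\xi/\ell\to1$ in probability.

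If $\zeta_n\to0$, then $1-c/2=\Theta((2^m/n)^{1/3})$, by Proposition \ref{prop:f}(a) and the monotonicity of $\Lambda$. The same proposition with $y=0$ shows that $(1-c/2)\tilde\xi$ tends in law to Gamma$(3)$.

If $\zeta_n\to\infty$, then $\tilde\xi/t^*(c)\to1$ in probability by Proposition \ref{prop:f}(e). Put $\eta=2-c$. Given $\tilde\xi=st^*(c)$, the universal variables occur independently, each with probability $2(1-\eta^s)/(2-\eta^s)$. The ratio $(1-\eta^s)/(1-\eta)$ lies between $1$ and $s$. So, as $s\to1$, this probability is asymptotic to $2(c-1)/c$, uniformly in $c$. Since $m(c-1)\to\infty$, the number of variables that occur is concentrated around $2m(c-1)/c$.
\end{proof}

Finally, consider the uniform model with $\lfloor cn\rfloor$ clauses, for $c$ in a compact subset of $(0,\infty)$. It can be coupled so that, with probability tending to $1$, it lies between our formulas with parameters $c\pm n^{-2/5}$. Such a shift does not affect parts (i) and (iii) of Theorem \ref{thm:main}, because the limits are continuous. In part (ii), if $\Lambda(c)\to\lambda\in(0,\infty)$, then \eqref{eq:shift} and Proposition \ref{prop:f}(d) give $\Lambda(c\pm n^{-2/5})\to\lambda$. Uniformity in $c$ follows from monotonicity as before. So Theorem \ref{thm:main} and its two corollaries hold in that model too.

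\section{Proof of Proposition \ref{prop:f}}\label{sec:technical}

Put $\eta=2-c$ and $z=e^{ct/(2m)}$. Then $f(0)=1$ and
\begin{equation}\label{eq:deriv}
f(t)=2^me^{-\eta t/2}\Bigl(1-\frac1{2z}\Bigr)^m,\qquad(\ln f)'=\frac{1-\eta z}{2z-1},\qquad(\ln f)''=-\frac{c^2z}{2m(2z-1)^2}.
\end{equation}
So $f$ is log-concave. For $1<c<2$ it attains its maximum $e^{mH(c)}$ where $z=1/\eta$, that is, at $t^*=t^*(c)$.

We shall use the following remark twice. If concave functions converge pointwise to a quadratic with negative leading coefficient, they are eventually all bounded by $C-|s|$ for one constant $C$. Dominated convergence then applies to their exponentials.

\medskip\noindent\emph{Proof of (a).}
At $t=s/\varepsilon$ we have $z=m^{cs/(2\varepsilon m\ln m)}$. The exponent tends to $s/y$, or to $\infty$ if $y=0$ and $s>0$. So $(1-1/(2z))^m\to\mathbf 1_{s>y}$ for $s\ne y$. We conclude by \eqref{eq:deriv}, dominated convergence and the identity $\int_y^\infty s^2e^{-s}ds=(y^2+2y+2)e^{-y}$.

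\medskip\noindent\emph{Proof of (b).}
The substitution $s=m/(2z)$ gives
\[\Lambda(c)=\frac{2^m}{32n}\Bigl(\frac{2m}c\Bigr)^3\Bigl(\frac2m\Bigr)^\beta\int_0^{m/2}\ln^2\Bigl(\frac m{2s}\Bigr)\,s^{\beta-1}\Bigl(1-\frac sm\Bigr)^m ds .\]
After division by $\ln^2m$, the integrand is at most $(1+|\ln2s|)^2s^{\beta-1}e^{-s}$. So the integral is asymptotic to $\Gamma(\beta)\ln^2m$. Since $c\to2$, the result follows.

\medskip\noindent\emph{Proof of (c).}
For $t=t^*+O(\sqrt m)$ we have $z\sim1/\eta$, and so $(\ln f)''\sim-\eta/(2m)$. Hence
\[\ln f(t^*+s\sqrt m)-\ln f(t^*)=-\eta s^2/4+o(1)\]
for each fixed $s$. Also $t^*\ge m(c-1)\gg\sqrt m$. Applying the remark along subsequences on which $\eta$ converges, we get
\[\Lambda(c)\sim\frac{(t^*)^2}{32n}\sqrt{\frac{4\pi m}\eta}\;e^{mH(c)}=\chi(c)\,\frac{m^{5/2}e^{mH(c)}}n .\]

\medskip\noindent\emph{Proof of (d).}
For the parameter $1+x/\sqrt m$ with $x$ fixed, Taylor's formula gives $\ln f(s\sqrt m)\to xs-s^2/4$. By the remark, $\Lambda(1+x/\sqrt m)=O(m^{3/2}/n)\to0$. As $\Lambda$ is increasing, it follows that $(c-1)\sqrt m\to\infty$. Consequently $t^*\gg\sqrt m$. Since $H(1)=0$ and $H'(c)\ge(c-1)/2$ on $[1,2)$, we also have $f(t^*)\ge e^{m(c-1)^2/4}\to\infty$.

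Define $L>t^*$ by $f(L)=f(t^*)/e$, and put $d=L-t^*$. Then $I\ge df(t^*)/e$. By concavity, $f(t)\le f(t^*)e^{-(t-t^*)/d}$ for $t\ge L$. For $s\ge1$ this gives
\[\Pr(\xi>sL)\le e\cdot e^{-(sL-t^*)/d}\le e^{1-s}.\]
For $s\le1$ and $t\le L$ we have $f(st)\le ef(t)$. Therefore $\int_0^{sL}f=s\int_0^Lf(st)\,dt\le esI$. Each of the two bounds is trivial for the remaining values of $s$.

Together they give $\EE\xi^2=\Theta(L^2)$, and hence $I=\Theta(n/L^2)$. Finally, concavity and $f(0)=1$ give $f\ge\sqrt{f(L)}$ on $[L/2,L]$. So $I/L\to\infty$, which means that $L^3=o(n)$.

\medskip\noindent\emph{Proof of (e).}
Since $\zeta_n\to\infty$, part (a) gives $\Lambda(2-2y/(m\ln m))\to\infty$ for every fixed $y>0$. Hence $\eta m\ln m\to\infty$.

Fix $s>0$ with $s\ne1$, and put $\gamma=\ln(1/\eta)$. By \eqref{eq:deriv} and the inequality $t^*\ge m\gamma$,
\[t^*\,\bigl|(\ln f)'(st^*)\bigr|=t^*\,\frac{|\eta^s-\eta|}{2-\eta^s}\ge C(s)\,m\eta\gamma\min(1,\gamma)\]
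for some $C(s)>0$. The right side tends to infinity. Indeed, it is at least a constant times $m(c-1)^2$ if $\eta\ge1/2$, a constant times $\sqrt m$ if $m^{-1/2}\le\eta<1/2$, and a constant times $\eta m\ln m$ if $\eta<m^{-1/2}$.

By concavity, $M_\pm:=\ln f(t^*)-\ln f((1\pm\delta)t^*)\to\infty$ for each $\delta\in(0,1)$. Again by concavity, $f((1\pm u)t^*)$ is at least $f(t^*)e^{-M_\pm u/\delta}$ for $0\le u\le\delta$, and at most this quantity for $u\ge\delta$. Integrating, we obtain
\[\Pr\bigl(\pm(\xi/t^*-1)>u\bigr)\le\frac{e^{-M_\pm u/\delta}}{1-e^{-M_\pm}}\qquad\text{for }u\ge\delta .\]
Both assertions follow. \qed

\section{Conclusion}

The scaling window of random $(1,2)$-QSAT is now determined, with its limit law, for every number $m$ of universal variables. For bounded $m$ the formula behaves like $2^m$ independent critical 2-CNF formulas, and for $m\gg n^{2/3}$ like a single one. For $1\ll m\ll n^{2/3}$ it is made false by a Poisson number of pure dumbbells. The limit law changes from Fr\'echet type to Gumbel type when $2^m(m\ln m)^3$ is of order $n$. The threshold already equals $1$ for $m\gg\ln n$, but the universal variables affect the window up to and including the scale $n^{2/3}$.

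Equation \eqref{eq:volterra} characterizes the 2-SAT curve $\Phi$ but does not give it in closed form. It would be interesting to derive from it an expression by Airy-type integrals, as anticipated in \cite{DPR}.

\end{document}
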